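\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\title{Dark Matter and the Baryon Asymmetry in the Alternative Left-Right Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Alternative Left-Right Model has been reported to contain viable scalar and fermionic (scotino) dark matter at the TeV scale, stabilized by an $R$-parity. We show that this $R$-parity is anomalous. It is part of an accidental dark number, which $SU(2)_R$ sphalerons change by three units, so a primordial $B-L$ asymmetry is shared with the dark sector. We prove that in chemical equilibrium all dark species receive asymmetries of the same sign, whatever the spectrum. If the baryon asymmetry predates $SU(2)_R$ breaking, scotino dark matter must then be lighter than 18 GeV, regardless of its annihilation cross section. The published benchmarks exceed the observed dark matter density by a factor of at least 140 in this case. We also derive the complete tree-level neutral current scattering amplitude. It excludes the scalar candidate, even as a subdominant symmetric thermal relic. TeV dark matter in this model is therefore a scotino, and it requires baryogenesis to take place after the $SU(2)_R$ transition.
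\end{abstract}

\noindent{\bf Keywords:} ALRM, scotino and scalar dark matter, sphalerons, leptogenesis.

\section{Introduction}
\label{sec:intro}

The Standard Model (SM) explains neither dark matter (DM) nor the excess of baryons over antibaryons. Its extensions are usually tested against these two problems separately. This is justified when DM is stabilized by a parity alone, because the relic then carries no additive charge and freeze-out erases its initial conditions. It is not justified when DM carries a conserved number which was once in equilibrium with baryon number.

The Alternative Left-Right Model (ALRM) \cite{Ma87} originates in $E_6$. It pairs $u_R$ with an exotic quark $d'_R$, and $e_R$ with a neutral fermion $n_R$, the scotino. A global $U(1)_S$ removes tree-level flavour violation and leads to an $R$-parity \cite{KLM,KLM2}. Scotino DM was studied in \cite{KLM2,FFO}. Frank, Majumdar, Poulose, Senapati and Yajnik \cite{FMPSY} surveyed the whole $R$-odd sector. They concluded that both the scotino and the degenerate scalar pair $H_1^0/A_1$ are viable, with masses around 1 TeV. A 2026 analysis \cite{DAP} retains both candidates. Leptogenesis in the same model was considered in \cite{lepto}. These studies of DM assume equal densities of particles and antiparticles.

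In this work we obtain three results, all analytically.
\begin{enumerate}
\item The $R$-parity is violated by $SU(2)_R$ instantons. The exact symmetry which protects DM is a $Z_3$ subgroup of a dark number $D$.
\item A $B-L$ asymmetry which is present when $SU(2)_R$ sphalerons decouple produces a dark asymmetry which no choice of spectrum can cancel. Under the conditions stated in Sec.~\ref{sec:history}, scotino DM is then lighter than 18 GeV. This is our main result.
\item In any baryogenesis scenario, direct detection removes the scalar as a TeV candidate. For $g_R=g_L$ it also requires $v_R\gtrsim14~{\rm TeV}\,({\rm TeV}/m_n)^{1/4}$ for scotino DM.
\end{enumerate}

Several of the underlying ideas are known. Sphalerons have been used to generate DM asymmetries in \cite{BCF,Blennow,Xo,BarrChen,Fornal}, in models designed for that purpose. The closest to our setting are \cite{Blennow,BarrChen}, where the sphalerons belong to a new gauge group. Ma \cite{Ma12} noted that $SU(2)_R$ sphalerons act on scotinos in a variant with keV Majorana scotinos. What is new here is that the ALRM contains this mechanism unavoidably, together with a bound which holds for an arbitrary spectrum. The large $Z$-mediated scattering of an unsplit doublet is also an old observation \cite{GW}, and Khalil, Lee and Ma \cite{KLM} used it to discard the analogous scalar of their triplet model. We show that it applies to the scalar of \cite{FMPSY,DAP}, and that neither other exchanges nor a small relic density remove it.

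Sec.~\ref{sec:model} describes the model, its symmetries and its neutral currents. Sec.~\ref{sec:DM} treats scalar, scotino and degenerate DM in turn. The dark asymmetry and the mass bound are derived in Sec.~\ref{sec:history}, and we conclude in Sec.~\ref{sec:conclusion}.

\section{The Model}
\label{sec:model}

The gauge group is $SU(3)_C\otimes SU(2)_L\otimes SU(2)_R\otimes U(1)_X$, with hypercharge $Y=X+T_{3R}$. The charge $X$ is called $B-L$ in \cite{FFO,FMPSY}; we rename it to keep it apart from the global charges. The fields are listed in Table~\ref{tab:fields}, where $L_0$ denotes the ordinary lepton number, equal to one for every lepton.

\begin{table}[htb]
\centering
\begin{tabular}{c|c|c|c|c|c}
\hline\hline
Field & $(SU(2)_L,SU(2)_R,X)$ & $S$ & $B$ & $L_0$ & $D$\\
\hline
$Q_L=(u_L,d_L)$ & $(2,1,1/6)$ & $0$ & $1/3$ & $0$ & $0$\\
$Q_R=(u_R,d'_R)$ & $(1,2,1/6)$ & $-1/2$ & $1/3$ & $0$ & $(0,1)$\\
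$d_R$ & $(1,1,-1/3)$ & $0$ & $1/3$ & $0$ & $0$\\
$d'_L$ & $(1,1,-1/3)$ & $-1$ & $1/3$ & $0$ & $1$\\
$L_L=(\nu_L,e_L)$ & $(2,1,-1/2)$ & $1$ & $0$ & $1$ & $0$\\
$L_R=(n_R,e_R)$ & $(1,2,-1/2)$ & $3/2$ & $0$ & $1$ & $(-1,0)$\\
$\nu_R$ & $(1,1,0)$ & $1$ & $0$ & $1$ & $0$\\
$n_L$ & $(1,1,0)$ & $2$ & $0$ & $1$ & $-1$\\
\hline
$\Phi=(\Phi_1,\Phi_2)$ & $(2,2^*,0)$ & $-1/2$ & $0$ & $0$ & $(1,0)$\\
$\chi_L$ & $(2,1,1/2)$ & $0$ & $0$ & $0$ & $0$\\
$\chi_R=(\chi_R^+,\chi_R^0)$ & $(1,2,1/2)$ & $1/2$ & $0$ & $0$ & $(-1,0)$\\
\hline\hline
\end{tabular}
\caption{Matter content, with three generations of fermions and the $S$ charges of \cite{FFO,FMPSY}. The columns of the bidoublet are $\Phi_1=(\phi_1^0,\phi_1^-)^T$ and $\Phi_2=(\phi_2^+,\phi_2^0)^T$. Among gauge bosons only $W_R^\mp$ carries dark number, $D=\pm1$.}
\label{tab:fields}
\end{table}

The Yukawa and Majorana terms are
\begin{align}
-{\cal L}={}&\bar Q_L{\bf Y}^u\tilde\Phi Q_R+\bar Q_L{\bf Y}^d\chi_Ld_R+\bar Q_R{\bf Y}^{d'}\chi_Rd'_L+\bar L_L{\bf Y}^e\Phi L_R\nonumber\\
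&+\bar L_L{\bf Y}^\nu\tilde\chi_L\nu_R+\bar L_R{\bf Y}^n\tilde\chi_Rn_L+m_M\overline{\nu_R^c}\nu_R+{\rm h.c.},
\label{eq:yuk}
\end{align}
with $\tilde\Phi=\sigma_2\Phi^*\sigma_2$ and $\tilde\chi=i\sigma_2\chi^*$. The scalar potential conserves $S$ and contains the term $\mu_3\chi_L^\dagger\Phi\chi_R$. We need none of its other properties. The fields $\phi_2^0$, $\chi_L^0$ and $\chi_R^0$ have vacuum expectation values $v_2/\sqrt2$, $v_L/\sqrt2$ and $v_R/\sqrt2$, while $\langle\phi_1^0\rangle=0$. We write $v^2=v_2^2+v_L^2=(246~{\rm GeV})^2$ and $\tan\beta=v_2/v_L$. Throughout we take $m_{d'},M_{W_R}\geq1$ TeV, $v_R\geq1.8$ TeV and $\tan\beta\geq0.7$.

Every interaction conserves $S$ and $L_0$, except the Majorana mass, which conserves their difference. The dark number
\begin{equation}
D=L_0-S-T_{3R}
\end{equation}
is therefore conserved in perturbation theory, and it is not broken by the vacuum. The $R$-parity of \cite{FMPSY} is $(-1)^{3B+L+2s}$ with $L=S+T_{3R}=L_0-D$. Since $3B+L_0+2s$ is even for every field, $R=(-1)^D$.

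An instanton or sphaleron of either $SU(2)$ creates one fermion from each doublet of that group \cite{tHooft}, that is, nine quarks and three leptons. For $SU(2)_L$ the change of $S$ is $3$. For $SU(2)_R$ it is $9(-\frac12)+3(\frac32)=0$. Up to an overall sign, the selection rules are thus
\begin{equation}
(\delta B,\delta L_0,\delta D)=(3,3,0)\ \ \text{for }SU(2)_L,\qquad
(\delta B,\delta L_0,\delta D)=(3,3,3)\ \ \text{for }SU(2)_R .
\label{eq:rules}
\end{equation}
Hence $R$-parity is anomalous, while $D$ modulo 3 is exact. This $Z_3$ keeps the lightest dark particle stable. It also forbids Majorana masses for scotinos and the operator $(\phi_1^0)^2$, because both change $D$ by two units. The degeneracy of $H_1^0$ and $A_1$, noted to all orders of perturbation theory in \cite{DAP}, therefore holds non-perturbatively as well. At zero temperature the violation of $D$ is suppressed by $e^{-16\pi^2/g_R^2}$ and is negligible.

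We next derive the low-energy neutral current interaction, without expanding in the $Z$--$Z'$ mixing. Let $V_L,V_R,V_X$ be the three neutral gauge fields, each multiplied by its coupling. Define $U_{L,R}=V_{L,R}-V_X$ and $s_{L,R}^2=e^2/g_{L,R}^2$, so that $s_L^2\simeq0.231$ and $s_R^2<1-s_L^2$. The photon field is $eA=e^2\sum_iV_i/g_i^2$, which gives $V_X=eA-s_L^2U_L-s_R^2U_R$. The massive fields $U_{L,R}$ consequently couple to
\begin{equation}
j_L=J_{3L}-s_L^2J_{\rm em},\qquad j_R=J_{3R}-s_R^2J_{\rm em}.
\end{equation}
Their mass terms are
\begin{equation}
\tfrac18\left[v_L^2U_L^2+v_2^2(U_L-U_R)^2+v_R^2U_R^2\right]
=\tfrac18\left[v^2(U_L-\sin^2\!\beta\,U_R)^2+w^2U_R^2\right],
\end{equation}
where $w^2=v_R^2+v_2^2v_L^2/v^2\simeq v_R^2$. Integrating out the two fields gives
\begin{equation}
{\cal L}_{\rm eff}=-\frac{2}{v^2}\,j_L^2-\frac{2}{w^2}\left(j_R+\sin^2\!\beta\,j_L\right)^2 .
\label{eq:Leff}
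\end{equation}
For $g_R=g_L$ and $\sin^2\beta=s_L^2/(1-s_L^2)$, where the mixing vanishes, the second current is proportional to the $Z'$ current of \cite{KLM}.

\section{Dark Matter}
\label{sec:DM}

The neutral dark particles are the complex scalar $\phi_1^0=(H_1^0+iA_1)/\sqrt2$ and the Dirac scotinos. Both have vector currents. The vector charges of the proton and the neutron under $j_L$ and $j_R$ are
\begin{equation}
q_L^p=\tfrac14-s_L^2,\qquad q_L^n=-\tfrac14,\qquad q_R^p=\tfrac12-s_R^2,\qquad q_R^n=\tfrac14 .
\end{equation}
A bar will denote the average per nucleon in xenon, where $Z/A=0.411$. Then $\bar q_L=-0.139$, and
\begin{equation}
f\equiv\bar q_R+\sin^2\!\beta\,\bar q_L=0.353-0.411\,s_R^2-0.139\sin^2\!\beta .
\label{eq:f}
\end{equation}
For a DM particle with vector charges $t_L$ and $t_R$, Eq.~(\ref{eq:Leff}) gives the spin-independent cross section per nucleon
\begin{equation}
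\sigma=\frac{m_r^2}{\pi}\bar G^2,\qquad
\bar G=\frac{4t_L\bar q_L}{v^2}+\frac{4(t_R+\sin^2\!\beta\,t_L)f}{w^2},
\label{eq:sigma}
\end{equation}
with $m_r$ the DM--nucleon reduced mass. Higgs exchange adds an amplitude $G_H$ which is even under charge conjugation, while $\bar G$ is odd. For equal particle and antiparticle densities the rate is proportional to $\bar G^2+G_H^2$, so Eq.~(\ref{eq:sigma}) is a lower bound for any scalar potential.

We compare with the LZ limit \cite{LZ}. For a DM mass $m\geq40$ GeV we round the published curve upwards to
\begin{equation}
\sigma_{\rm lim}=4\times10^{-47}~{\rm cm}^2\times\max\left(m/{\rm TeV},\,0.1\right).
\label{eq:LZ}
\end{equation}
For the symmetric relic density we use the standard freeze-out formula \cite{GS}, with $x=m/T$ and counting both particles and antiparticles:
\begin{equation}
\Omega h^2\simeq\frac{1.75\times10^{-10}~{\rm GeV}^{-2}}{\sqrt{g_*}\,J},\qquad
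J=\int_{x_f}^\infty\frac{dx}{x^2}\langle\sigma v_{\rm rel}\rangle .
\label{eq:relic}
\end{equation}

\subsection{Scalar Dark Matter}

No other neutral scalar carries dark number, so $\phi_1^0$ cannot mix, and $t_L=-t_R=1/2$. In the real basis its $Z$ vertex connects $H_1^0$ to $A_1$. The vertex is missed if only $H_1^0N\to H_1^0N$ is computed, but the transition costs no energy. Eq.~(\ref{eq:sigma}) gives
\begin{equation}
\bar G=-\frac{0.279}{v^2}-\frac{2f\cos^2\beta}{w^2}.
\end{equation}
Since $f>-0.11$ for every allowed $g_R$, the second term reduces $|\bar G|$ by less than $1.5\%$.

The only other tree-level vector interaction comes from $d'$ exchange. The vertex $\bar d_L\phi_1^{0*}d'_R$ originates in ${\bf Y}^u$. Its squared coupling, summed over exotic flavours, is $\sum_i2m_{u_i}^2|V_{id}|^2/v_2^2<8\times10^{-5}/\sin^2\beta$, with $V$ the CKM matrix. Each valence $d$ quark contributes at most this number divided by $4(m_{d'}^2-m^2)$, and there are 1.59 of them per nucleon. Thus
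\begin{equation}
\left|\frac{\delta\bar G}{\bar G}\right|\lesssim\frac{7~{\rm GeV}^2}{\sin^2\!\beta\,(m_{d'}^2-m^2)} ,
\end{equation}
which is at most about $1\%$ when $m_{d'}-m\geq1$ GeV, as we assume.

Masses below 40 GeV are excluded by the invisible $Z$ width \cite{LEP}, to which $\phi_1^0$ would add $\frac12\Gamma_{\nu\bar\nu}(1-4m^2/M_Z^2)^{3/2}>9$ MeV. For heavier scalars,
\begin{equation}
\sigma>2\times10^{-39}~{\rm cm}^2 .
\end{equation}
The fraction $\xi$ of DM made of scalars must therefore obey
\begin{equation}
\xi<2\times10^{-8}\max\left(m/{\rm TeV},\,0.1\right).
\label{eq:ximax}
\end{equation}

Freeze-out cannot reach such a small value. Unitarity in the $s$ and $p$ waves \cite{GK} gives $\sigma v_{\rm rel}\leq16\pi/(m^2v_{\rm rel})$, so that $\langle\sigma v_{\rm rel}\rangle\leq16\sqrt{\pi x}/m^2$. Coannihilation replaces the cross section by an average over heavier pairs, which obeys the same bound. With $x_f\geq20$ and $g_*\leq200$ we find $J<12.7/m^2$, and
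\begin{equation}
\xi>8\times10^{-6}\,(m/{\rm TeV})^2 .
\label{eq:ximin}
\end{equation}
This exceeds the limit (\ref{eq:ximax}) by a factor of 6 at 40 GeV and 400 at 1 TeV, and the gap grows with the mass. The scalar is excluded as a stable symmetric thermal relic, even a subdominant one.

If the scalar population is asymmetric, an isoscalar Higgs amplitude can interfere with $\bar G$. It can cancel $\bar G$ for only one value of $Z/A$ \cite{Feng}, and this ratio has a spread of $0.0067$ in natural xenon. The proton and neutron couplings differ by $0.54/v^2$, which leaves $\sigma\gtrsim(m_r^2/\pi)(0.0067\times0.54/v^2)^2\simeq4\times10^{-43}~{\rm cm}^2$. This is still $10^4$ times the limit at 1 TeV.

\subsection{Scotino Dark Matter}
\label{subsec:scotino}

The scotino has $t_L=0$ and $t_R=1/4$. For $m_n\gg1$ GeV,
\begin{equation}
\sigma=\frac{m_r^2f^2}{\pi w^4}=1.09\times10^{-44}~{\rm cm}^2\,f^2\left(\frac{10~{\rm TeV}}{w}\right)^4 .
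\label{eq:sign}
\end{equation}
If it makes up all of the DM and $m_n\geq100$ GeV, Eq.~(\ref{eq:LZ}) requires
\begin{equation}
v_R\gtrsim40.6~{\rm TeV}\,\sqrt{|f|}\left({\rm TeV}/m_n\right)^{1/4}.
\end{equation}
For $g_R=g_L$ we have $f\geq0.118$ at every $\tan\beta$, so the coefficient is at least 14 TeV. The tree-level amplitude vanishes only on the line $s_R^2=0.858-0.339\sin^2\beta$, which corresponds to $g_R\simeq0.67\,g_L$ at large $\tan\beta$.

A thermal scotino can satisfy these constraints, as the $Z'$ resonance shows. Take $g_R=g_L$, so that $g_{Z'}=(g_R^2+g_X^2)^{1/2}\simeq0.78$ and $M_{Z'}\simeq g_{Z'}v_R/2$. Let all other new particles be heavy, with negligible Higgs--$\chi_R^0$ mixing. The $Z'$ couples to $T_{3R}-0.30\,Y$. The squares of these charges sum to 1.2 over the SM Weyl fermions, and scalars add at most 0.15. Thus $\gamma\equiv\Gamma_{Z'}/M_{Z'}\leq1.35\,g_{Z'}^2/(24\pi)<0.011$. The scotino has vector coupling $g_{Z'}/4$, and its $s$-channel annihilation cross section is
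\begin{equation}
\sigma v_{\rm rel}\simeq\frac{3}{4}\,\frac{g_{Z'}^2m_n^2\,\gamma}{(s-M_{Z'}^2)^2+\gamma^2M_{Z'}^4}.
\end{equation}

At $m_n=M_{Z'}/2$ this equals $3\gamma/[4v_R^2(\epsilon^2+\gamma^2)]$, where $\epsilon=v_{\rm rel}^2/4$. Using $\langle\epsilon^2\rangle=15/(4x^2)$ and Jensen's inequality,
\begin{equation}
J\geq\frac{3}{2\sqrt{15}\,v_R^2}\arctan\frac{\sqrt{15}}{2\gamma x_f}>\frac{0.53}{v_R^2}\qquad(x_f\leq33).
\end{equation}
With $g_*\geq85$ this gives $\Omega h^2<0.12$ for $v_R\leq50$ TeV. At $m_n=M_{Z'}/4$ the cross section is instead about $\gamma/(3v_R^2)$, $W_R$ exchange is of similar size, and $\Omega h^2\gg1$ for $v_R\geq20$ TeV.

By continuity, each $v_R$ between 20 and 50 TeV admits a mass between $M_{Z'}/4$ and $M_{Z'}/2$ with the observed density. For $\tan\beta\geq2$ these points have $m_n>1.9$ TeV and $\sigma<1.5\times10^{-47}~{\rm cm}^2$, well below the LZ limit.

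\subsection{Degenerate Scalar-Scotino Dark Matter}

The two candidates are connected by the vertex $\lambda\,\bar\nu_L\phi_1^0n_R$, which comes from ${\bf Y}^e$ and has $|\lambda|\geq\sqrt2m_e/v$. For a mass difference $\delta$, the heavier state decays with a width of at least $|\lambda|^2\delta^2/(8\pi m)$. For $\delta\geq1$ eV its lifetime is below $2\times10^9~{\rm s}\,(m/{\rm TeV})$. Only the lighter state then survives, and one of the previous two cases applies. If the masses are so close that both survive, freeze-out leaves comparable numbers of each, in conflict with Eq.~(\ref{eq:ximax}).

\section{Discriminating between early and late baryogenesis}
\label{sec:history}

So far the scotino has passed every test as a symmetric relic. We now ask whether it can be symmetric. Let $T_R$ be the temperature at which $SU(2)_R$ sphalerons decouple, and $T_L\simeq132$ GeV the corresponding electroweak temperature \cite{DRT}. Write $\Delta=B-L_0$. We use the standard treatment of chemical equilibrium in an ideal gas, with sudden decoupling \cite{HT,LS}, and make three assumptions.
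\begin{enumerate}
\item[(i)] {\it Early baryogenesis.} The $SU(2)_R$ symmetry was restored in the early Universe, and $\Delta$ had reached its final value by $T_R>T_L$. The $\nu_R$ have left the plasma, and the lepton number violation they mediate is out of equilibrium.
\item[(ii)] The Yukawa interactions and the $\mu_3$ interaction are in equilibrium, including those that change flavour. This holds for generic scotino mixing when $T_R\lesssim8\times10^4$ GeV, the temperature at which the electron Yukawa coupling equilibrates \cite{BS}.
\item[(iii)] At decoupling, $M_{W_R}(T_R)\leq T_R$.
\end{enumerate}

The symmetric-phase sphaleron rate is $\Gamma/V\simeq18\alpha_R^5T^4$ \cite{DRT}, which is far faster than the expansion at these temperatures. Assumption (iii) describes the usual way in which this rate switches off. The sphaleron energy is at least $3M_{W_R}/\alpha_R$ \cite{KM}, and decoupling occurs by the time it reaches about $45\,T$. This gives $M_{W_R}(T_R)/T_R\lesssim1.2\,g_R^2$, which is below one for $g_R\leq0.9$.

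We will show that under (i)--(iii) scotino DM is lighter than 18 GeV. We first bound $D$ from below at $T_R$, then bound $B$ from above at $T_L$.

\subsection{The dark asymmetry}

In units of $T^2/6$, the net density of a species is $k_i\mu_i$. The weight $k_i$ is 1 for a massless Weyl fermion and 2 for a massless complex scalar. A fermion of mass $m=xT$ has its weight multiplied by
\begin{equation}
\kappa(x)=\frac{6}{\pi^2}\int_0^\infty\frac{p^2\,dp}{4\cosh^2(E/2)},\qquad E=\sqrt{p^2+x^2}.
\end{equation}
Integration by parts gives $d\kappa/dx^2=-(3/\pi^2)\int_0^\infty dp/[4\cosh^2(E/2)]\geq-3/(2\pi^2)$. Also $4\cosh^2(E/2)>e^E$. Therefore
\begin{equation}
1-\frac{3x^2}{2\pi^2}\leq\kappa(x)\leq\frac{6}{\pi^2}x^2K_2(x).
\label{eq:kappa}
\end{equation}

The weights are listed in Table~\ref{tab:weights}. We leave those of all new particles arbitrary. The weight $k_0$ of $\chi_R^0$ includes the condensate term $6v_R(T)^2/T^2$ \cite{LS}. Mass mixing induced by $v_R(T)$ contributes to the free energy in proportion to the squared chemical potential of $\chi_R^0$, and is also absorbed in $k_0$. In the symmetric phase $k_0=k_\chi$. If the sphalerons decouple in the broken phase, they do so at $v_R(T)/T\sim2g_R>0.7$, where the condensate term alone exceeds $2\geq k_\chi$. In either case $k_0\geq k_\chi$.

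\begin{table}[htb]
\centering
\begin{tabular}{c|c|c|c|c||c|c|c|c|c|c}
\hline\hline
\multicolumn{5}{c||}{$D=0$}&\multicolumn{6}{c}{$D=1$}\\
\hline
 & $k_i$ & $\Delta_i$ & $X_i$ & $T_{3R,i}$ & & $k_i$ & $\Delta_i$ & $X_i$ & $T_{3R,i}$ & $\mu_i/\mu$\\
\hline
$Q_L$ & 18 & $1/3$ & $1/6$ & 0 & $d'_R$ & $k_d/2$ & $1/3$ & $1/6$ & $-1/2$ & $(2-y+3z)/6$\\
$u_R$ & 9 & $1/3$ & $1/6$ & $1/2$ & $d'_L$ & $k_d/2$ & $1/3$ & $-1/3$ & 0 & $(1+y)/3$\\
$d_R$ & 9 & $1/3$ & $-1/3$ & 0 & $\overline{n_R}$ & $k_n/2$ & 1 & $1/2$ & $-1/2$ & $(2-y+z)/2$\\
$L_L$ & 6 & $-1$ & $-1/2$ & 0 & $\overline{n_L}$ & $k_n/2$ & 1 & 0 & 0 & $1$\\
$e_R$ & 3 & $-1$ & $-1/2$ & $-1/2$ & $\Phi_1$ & $k_1$ & 0 & 0 & $-1/2$ & $z/2$\\
$\Phi_2$ & $k_2$ & 0 & 0 & $1/2$ & $\chi_R^-$ & $k_\chi$ & 0 & $-1/2$ & $-1/2$ & $(y+z)/2$\\
$\chi_L$ & $k_L$ & 0 & $1/2$ & 0 & $W_R^-$ & $k_W$ & 0 & 0 & $-1$ & $z$\\
$\chi_R^0$ & $k_0$ & 0 & $1/2$ & $-1/2$ & & & & & &\\
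\hline\hline
\end{tabular}
\caption{Weights and charges at $T_R$. The massless values, which are also upper limits, are $k_d=18$, $k_n=6$, $k_1=k_2=k_L=k_W=4$ and $k_\chi=2$. The last column follows from Eq.~(\ref{eq:mu}).}
\label{tab:weights}
\end{table}

There are ten multiplets in equilibrium, subject to five Yukawa conditions and one from $\mu_3$. The four remaining phases are $X$, $B$, $L_0$ and $S$. Each chemical potential is thus $\mu_BB+\mu_LL_0+\mu_DD$ plus terms proportional to $X$ and $T_{3R}$. By Eq.~(\ref{eq:rules}), the two sphalerons impose $\mu_B+\mu_L=0$ and $\mu_B+\mu_L+\mu_D=0$. Hence $\mu_D=0$, and
\begin{equation}
\mu_i=\mu\left(\Delta_i-yX_i-zT_{3R,i}\right).
\label{eq:mu}
\end{equation}

The numbers $y$ and $z$ are fixed by neutrality under $X$ and $T_{3R}$. Summing over Table~\ref{tab:weights}, these conditions are
\begin{equation}
({\cal A}+c)\,y+\left(\tfrac a2-c\right)z=b,\qquad
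\left(\tfrac a2-c\right)y+({\cal C}+c)\,z=a,
\end{equation}
where
\begin{align}
a&=3-\frac{k_d}{12}-\frac{k_n}{4},\qquad b=5-\frac{k_d}{36}+\frac{k_n}{4},\qquad c=\frac{k_0-k_\chi}{4},\nonumber\\
{\cal A}&=4+\frac{5k_d}{72}+\frac{k_n}{8}+\frac{k_L}{4}+\frac{k_\chi}{2},\qquad
{\cal C}=3+\frac{k_d+k_n}{8}+\frac{k_1+k_2}{4}+\frac{k_\chi}{2}+k_W .
\end{align}
For every spectrum we have
\begin{equation}
0\leq a\leq3,\qquad b\geq\tfrac92,\qquad c\geq0,\qquad{\cal C}\geq3,\qquad2{\cal A}-b\geq3 .
\end{equation}
The determinant ${\cal D}={\cal AC}-a^2/4+c({\cal A}+{\cal C}+a)$ is then positive, and the solution satisfies
\begin{align}
{\cal D}\,y&=b\,{\cal C}-\tfrac12a^2+c(a+b)>0,\nonumber\\
{\cal D}\,(2-y)&=(2{\cal A}-b)({\cal C}+c)+c(2{\cal C}+a)>0,\nonumber\\
{\cal D}\,z&=\tfrac12a(2{\cal A}-b)+c(a+b)\geq0 .
\label{eq:signs}
\end{align}
Thus $0<y<2$ and $z\geq0$, and every entry in the last column of Table~\ref{tab:weights} is non-negative. {\it The asymmetries of different dark species cannot cancel.}

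By neutrality, $\Delta=\mu\sum_ik_i(\mu_i/\mu)^2$ has the sign of $\mu$, which we take to be positive. The scotinos alone give
\begin{equation}
D\geq k_n\mu\left(1-\tfrac y4+\tfrac z4\right).
\end{equation}
The species with $D=0$ contribute $\mu(13-5y-3z)$ to $\Delta$. The dark species contribute at most $D$, because each has $\Delta_i\leq1$ and a non-negative density. Since $13-5y-3z\leq13(1-y/4+z/4)$, we obtain
\begin{equation}
0<\Delta\leq\bar\Delta\equiv\left(1+\frac{13}{k_n}\right)D .
\label{eq:DeltaD}
\end{equation}
Below $T_R$ both $\Delta$ and $D$ are conserved, so this inequality persists.

When all dark and scalar masses are small compared with $T_R$, we have $a=0$, $b=6$, ${\cal A}=8$, ${\cal C}=13$ and $c=3v_R(T_R)^2/(2T_R^2)$. Then $\Delta=\mu(21-6y)$ and $D=\mu(12+y+13z)$, which gives
\begin{equation}
\frac{D}{\Delta}=\frac{442+112\,c}{572+135\,c},\qquad\frac{17}{22}\leq\frac D\Delta<\frac{112}{135}.
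\label{eq:ratio}
\end{equation}
In this limit the generations have equal weights and only flavour sums enter. Eq.~(\ref{eq:ratio}) then holds even if the three lepton flavours are separately conserved.

\subsection{The baryon asymmetry}

At $T_L$ the dark number is distributed among $\bar n$, $d'$, $\Phi_1$ and $W_R^-$. Their charges $(\Delta_j,Y_j)$ are $(1,0)$, $(\frac13,-\frac13)$, $(0,-\frac12)$ and $(0,-1)$. Let their net densities be $D_j$, with $\sum_jD_j=D$. The visible sector then carries
\begin{equation}
\Delta_v=\Delta-\sum_j\Delta_jD_j,\qquad Y_v=-\sum_jY_jD_j .
\end{equation}

The visible sums $\sum_ik_i\Delta_i^2$, $\sum_ik_i\Delta_iY_i$ and $\sum_ik_iY_i^2$ form the matrix
\begin{equation}
M=\begin{pmatrix}13&8\\8&10+n_H\end{pmatrix},
\end{equation}
where $n_H\geq1$ is the effective number of $R$-even Higgs doublets. An electroweak condensate only increases $n_H$. Since $\sum_ik_iB_i\Delta_i=4$ and $\sum_ik_iB_iY_i=2$, the visible baryon number is
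\begin{equation}
B_v=(4,2)\,M^{-1}\binom{\Delta_v}{Y_v}=\frac{(24+4n_H)\Delta_v-6Y_v}{66+13n_H}.
\label{eq:Bv}
\end{equation}
For $n_H=1$ and $Y_v=0$ this is the familiar factor $28/79$ \cite{HT}. The exotic quarks later decay to ordinary ones, so the final asymmetry is $B=B_v+D_{d'}/3$.

We can bound $B$ without solving for the $D_j$. Evaluate all weights at $T_L$, and set $K=\sum_jk_j$ and $D_j=k_jD/K+\tilde D_j$. Equilibrium minimizes the free energy at fixed $\Delta$ and $D$. Up to normalization, the free energy is
\begin{equation}
{\cal F}={\cal F}_v+\sum_j\frac{D_j^2}{k_j}={\cal F}_v+\sum_j\frac{\tilde D_j^2}{k_j}+\frac{D^2}{K},\qquad
{\cal F}_v=\frac{(10+n_H)\Delta_v^2-16\Delta_vY_v+13Y_v^2}{66+13n_H}.
\end{equation}

Consider the trial state $\tilde D_j=0$, in which all $D_j\geq0$. Eq.~(\ref{eq:DeltaD}) and $k_n\leq6$ imply $D\leq\bar\Delta/3$. The trial state therefore lies in the rectangle
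\begin{equation}
-\bar\Delta/3\leq\Delta_v\leq\bar\Delta,\qquad0\leq Y_v\leq\bar\Delta/3 .
\end{equation}
The convex function ${\cal F}_v$ is largest at a corner. In units of $\bar\Delta^2$, its numerator at the four corners is $10+n_H$, $10+n_H-35/9$, $(10+n_H)/9$ and $(39+n_H)/9$. The first value is the largest. The equilibrium state has no greater free energy than the trial state, so it obeys
\begin{equation}
{\cal F}_v+\sum_j\frac{\tilde D_j^2}{k_j}\leq\frac{10+n_H}{66+13n_H}\bar\Delta^2\leq\frac{11}{79}\bar\Delta^2 .
\label{eq:Fbound}
\end{equation}

The Cauchy--Schwarz inequality for the form $M^{-1}$, applied to Eq.~(\ref{eq:Bv}), gives
\begin{equation}
B_v^2\leq\frac{84+16n_H}{66+13n_H}{\cal F}_v\leq\frac{100}{79}{\cal F}_v .
\end{equation}
We write $B=B_v+\tilde D_{d'}/3+k_dD/(3K)$ and apply Cauchy--Schwarz once more to the first two terms. With Eq.~(\ref{eq:Fbound}),
\begin{equation}
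|B|\leq\left[\frac{11}{79}\left(\frac{100}{79}+\frac{k_d(T_L)}{9}\right)\right]^{1/2}\bar\Delta+\frac D3\leq0.43\,\bar\Delta+\frac D3 .
\label{eq:Bbound}
\end{equation}
The last step uses $k_d(T_L)<0.2$, which follows from Eq.~(\ref{eq:kappa}) for $m_{d'}\geq1$ TeV. The result also holds if the dark species have left equilibrium with any $D_j\geq0$, since such a state lies in the same rectangle.

\subsection{The bound on the dark matter mass}

Annihilation conserves $D$, so the present DM number density is at least $D$. The measured ratio $\Omega_{\rm DM}/\Omega_b=5.36$ \cite{Planck} then requires $m_{\rm DM}\leq5.03~{\rm GeV}\times|B|/D$. Combining Eqs.~(\ref{eq:DeltaD}) and (\ref{eq:Bbound}),
\begin{equation}
m_{\rm DM}\leq\left(3.85+\frac{28.2}{k_n(T_R)}\right){\rm GeV}.
\label{eq:master}
\end{equation}

If a scotino is the DM, it is lighter than $W_R$. Both masses are proportional to $v_R(T)$, so (iii) implies $m_n(T_R)/T_R\leq m_n/M_{W_R}\leq1$. One Dirac scotino then gives $k_n\geq2\kappa(1)>1.69$ by Eq.~(\ref{eq:kappa}), and hence $m_n<21$ GeV. This in turn implies $m_n/M_{W_R}<0.021$ and $k_n>1.999$. Using Eq.~(\ref{eq:master}) again, we arrive at
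\begin{equation}
\boxed{\,m_n<18~{\rm GeV}\,}
\label{eq:main}
\end{equation}
for any annihilation cross section, scalar potential and spectrum of heavier states.

Particular spectra give stronger limits. Suppose that $D/\Delta=17/22$, that scotinos carry all of $D$ at $T_L$, and that $n_H=1$. Then $B=\frac{28}{79}(\Delta-D)=\frac{140}{1343}D$, and $m_n\leq0.53$ GeV. We do not claim that such light scotinos are viable, since their symmetric component would still have to annihilate.

In the four benchmarks of \cite{FMPSY}, all three scotinos have $m_n<M_{W_R}/3$. Therefore $k_n>5.89$, and the right-hand side of Eq.~(\ref{eq:master}) is below 8.64 GeV. The resulting excess of DM is shown in Table~\ref{tab:BP}, together with the cross sections of Sec.~\ref{sec:DM}. The scalar benchmarks are excluded by direct detection alone. The scotino benchmarks lie at the edge of the LZ limit, and are excluded if baryogenesis is early.

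\begin{table}[htb]
\centering
\begin{tabular}{c|c|c|c|c|c|c|c}
\hline\hline
 & DM & $m$ (GeV) & $\tan\beta$ & $v_R$ (TeV) & $\sigma$ (cm$^2$) & $\sigma_{\rm lim}$ (cm$^2$) & $\Omega/\Omega_{\rm obs}$\\
\hline
{\bf BP1} & scalar & 1230 & 2 & 12.9 & $2.3\times10^{-39}$ & $4.9\times10^{-47}$ & $>142$\\
{\bf BP2} & scalar & 1428 & 3 & 14.4 & $2.3\times10^{-39}$ & $5.7\times10^{-47}$ & $>165$\\
{\bf BP3} & scotino & 1210 & 2 & 14 & $6.1\times10^{-47}$ & $4.8\times10^{-47}$ & $>140$\\
{\bf BP4} & scotino & 1395 & 10 & 13 & $5.5\times10^{-47}$ & $5.6\times10^{-47}$ & $>161$\\
\hline\hline
\end{tabular}
\caption{The benchmarks of \cite{FMPSY}, for which $g_R=g_L$. The cross sections are the tree-level values from Eq.~(\ref{eq:sigma}). The last column assumes (i)--(iii).}
\label{tab:BP}
\end{table}

Finally, we consider how the assumptions can be relaxed. Eq.~(\ref{eq:master}) does not depend on (iii). It allows a 1 TeV scotino only if $k_n<0.029$, which requires $m_n(T_R)>7\,T_R$. A mild violation of (iii) is therefore not enough.

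Generating the asymmetry with the $SU(2)_R$ sphalerons themselves, during a first-order transition, does not help either. In that case $\Delta=0$ and $D\neq0$. The derivation of Eq.~(\ref{eq:Bbound}) applies with $\bar\Delta=3D$, and gives $m_{\rm DM}<8.2$ GeV.

The asymmetry can instead be produced after $T_R$. Eq.~(\ref{eq:DeltaD}) still limits the part $\Delta_R$ which already exists at $T_R$:
\begin{equation}
\frac{|\Delta_R|}{B_{\rm obs}}\leq\left(1+\frac{13}{k_n}\right)\frac{5.03~{\rm GeV}}{m_n}<0.044\,\frac{\rm TeV}{m_n}.
\label{eq:late}
\end{equation}
Successful baryogenesis needs $\Delta\simeq2.8\,B_{\rm obs}$. For $m_n\geq1$ TeV, less than $2\%$ of this amount may be present when the $SU(2)_R$ sphalerons decouple. The resonant leptogenesis of \cite{lepto}, with heavy neutrinos near 10 TeV, remains an option provided it satisfies Eq.~(\ref{eq:late}).

\section{Conclusion}
\label{sec:conclusion}

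Dark matter in the ALRM is protected by a dark number which the $SU(2)_R$ anomaly breaks to $Z_3$. Both candidates are consequently distinct from their antiparticles. For the scalar, this implies a $Z$-mediated cross section more than seven orders of magnitude above the LZ limit at 1 TeV. For the scotino, it ties the relic density to the origin of the baryon asymmetry. If that asymmetry predates the $SU(2)_R$ transition, the dark asymmetry cannot cancel, and the scotino must be lighter than 18 GeV.

Of the scenarios proposed in \cite{FMPSY,DAP}, what remains is a scotino combined with late baryogenesis. The $Z'$ resonance provides an explicit region of this kind which is compatible with LZ. Since collider signals of the dark sector do not depend on cosmology, their observation at the TeV scale would be evidence against high-scale leptogenesis within this model.

Our scattering amplitudes are computed at tree level, and the mass bound relies on chemical equilibrium under assumptions (i)--(iii). We have not treated strongly supercooled transitions, $T_R$ far above $10^5$ GeV, or tuned cancellations between separately conserved lepton flavours. Extensions which break $D$ explicitly, for instance by a Majorana mass for $n_L$, would need a separate analysis.

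\end{document}
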